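\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\title{Decompositions into single edges and copies of a non-bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi(n,H)$ be the least number such that every $n$-vertex graph can be decomposed into at most $\phi(n,H)$ single edges and copies of $H$. Pikhurko and Sousa conjectured that $\phi(n,H)=\ex(n,H)$ when $H$ is non-bipartite and $n$ is large. Using the decomposition family of $H$, we prove this for every graph with a vertex whose deletion lowers the chromatic number. This class contains all the published cases known to us. We also prove it for $s$-critical graphs, such as the Petersen graph, and for complete multipartite graphs with a class of size at most three, such as the octahedron. We do not decide the conjecture for all graphs.
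\end{abstract}

\section{Introduction}

A graph is $H$-free if it has no subgraph isomorphic to $H$. The Tur\'an number $\ex(n,H)$ is the largest size of an $H$-free graph of order $n$, and the $H$-free graphs of this size are called extremal. Let $T(n,r)$ be the balanced complete $r$-partite graph of order $n$, and let $t(n,r)$ be its size. If $\chi(H)=r+1\ge3$, then the Erd\H{o}s--Stone--Simonovits theorem gives
\[
\ex(n,H)=t(n,r)+o(n^2).
\]

Let $\phi(G,H)$ be the least number of parts in a partition of $E(G)$ into single edges and copies of $H$. Let $\phi(n,H)$ be its maximum over all graphs $G$ of order $n$. Extremal graphs show that $\phi(n,H)\ge\ex(n,H)$. Equality was proved for triangles by Erd\H{o}s, Goodman and P\'osa \cite{EGP} and for larger cliques by Bollob\'as \cite{Bo}. Pikhurko and Sousa proved $\phi(n,H)=\ex(n,H)+o(n^2)$ for non-bipartite $H$ and asked for more.

\begin{conjecture}[Pikhurko and Sousa \cite{PS}]\label{conj}
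If $\chi(H)\ge3$, then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$.
\end{conjecture}

\"Ozkahya and Person \cite{OP} confirmed this for graphs with an edge whose deletion lowers the chromatic number. Liu and Sousa \cite{LS} confirmed it for triangles sharing one vertex. Hou, Qiu and Liu did so for cliques sharing one vertex \cite{HQL1} and for intersecting odd cycles \cite{HQL2}. For general $H$, Allen, B\"ottcher and Person \cite{ABP} determined the order of magnitude of $\phi(n,H)-t(n,r)$.

Let $\chi(H)=r+1$. A vertex $x$ is \emph{critical} if $\chi(H-x)=r$. We call $H$ \emph{$s$-critical} if the following two conditions hold.
\begin{itemize}
\item Deleting fewer than $s$ vertices never lowers $\chi(H)$.
\item The set $V(H)$ has a partition into $r$ classes such that the edges inside the classes form a matching of size $s$ lying in a single class.
\end{itemize}
Such graphs were studied by Simonovits \cite{Si}. Write $K(a_0,\dots,a_r)$ for the complete multipartite graph with the given class sizes.

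\begin{theorem}\label{main}
Let $H$ be a non-complete graph without isolated vertices, with $\chi(H)=r+1\ge3$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $H$ has a critical vertex.
\item[(b)] $H$ is $s$-critical for some $s\ge2$.
\item[(c)] $H=K(a,b,a_2,\dots,a_r)$, where $2\le a\le b\le a_2\le\dots\le a_r$ and $\ex(n,K_{a,b})=\Omega(n^{2-1/a})$.
\end{itemize}
Then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$. Moreover, the graphs attaining $\phi(n,H)$ are exactly the extremal graphs for $H$.
\end{theorem}

Every graph in the exact results quoted above has a critical vertex. In those results $\ex(n,H)-t(n,r)$ is bounded, and the proofs rest on a known value of $\ex(n,H)$. Our proof of (a) does not need this value. Part (b) covers the Petersen graph ($s=3$), the dodecahedron ($s=6$, see \cite{Si}) and disjoint unions of cliques of equal order. The hypothesis in (c) holds for $a\le3$ \cite{Br} and for $b>(a-1)!$ \cite{ARS}. There $\ex(n,H)-t(n,r)$ is superlinear.

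Isolated vertices of $H$ play no role for large $n$, and cliques are covered by \cite{EGP,Bo}. If $H$ has no critical vertex, then the join of $K_1$ and $T(n-1,r)$ is $H$-free and has $t(n,r)+\lceil n/r\rceil-1$ edges. So we obtain the following.

\begin{corollary}
Conjecture~\ref{conj} holds for every $H$ with $\ex(n,H)=t(n,r)+o(n)$, for every non-bipartite graph with a dominating vertex, and for every non-bipartite complete multipartite graph with a class of size at most three.
\end{corollary}

We use the decomposition family, as Yuan \cite{Yu} did for the Tur\'an numbers of powers of paths. This family limits what one class of a nearly Tur\'an graph can contain, and a nearly extremal structure for this family then excludes most other edges inside the classes. For complete multipartite graphs this idea goes back to Erd\H{o}s and Simonovits \cite{ES}. Our ways of extending members of the decomposition family and of packing copies through exceptional vertices follow \cite{OP,ABP}.

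The additional difficulty is exactness. A graph with $\ex(n,H)+m$ edges trivially has $m/e(H)$ edge-disjoint copies of $H$, but we need $m/(e(H)-1)$. So we must destroy all copies while keeping, on average, one edge of each packed copy. In case (a) we do this by a variant of Zykov's symmetrization, applied to the image of the critical vertex.

\section{Preliminary}

\subsection{Notation}

We fix $H$ as in Theorem~\ref{main} and put $h=e(H)$ and $f=|V(H)|$. The join of two graphs is denoted by $\vee$. A \emph{packing} is a sequence of edge-disjoint copies of $H$. An edge is \emph{used} if it lies in one of these copies. If $\nu(G)$ is the largest size of a packing in $G$, then
\[
\phi(G):=\phi(G,H)=e(G)-(h-1)\nu(G).
\]

\subsection{Extremal and stability results}

We need the K\H{o}v\'ari--S\'os--Tur\'an theorem in the following form.

\begin{theorem}[\cite{KST}]\label{kst}
Fix $a$ and $b$. In a $K_{a,b}$-free graph of order $n$, the degrees of any $m$ vertices sum to $O(m^{1-1/a}n)$. In particular, $\ex(n,K_{a,b})=O(n^{2-1/a})$.
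\end{theorem}

The next lemma is due to \"Ozkahya and Person \cite{OP}. We use the form stated in \cite{ABP}.

\begin{lemma}\label{stab}
Let $H\ne K_{r+1}$ have chromatic number $r+1\ge3$. If $G$ has order $n$ and $\phi(G)\ge t(n,r)$, then $V(G)$ has a partition $V_1,\dots,V_r$ with the following properties, as $n\to\infty$. Each class has size $(1/r+o(1))n$, and there are $o(n^2)$ edges inside the classes. Every vertex has at least as many neighbours in each other class as in its own.
\end{lemma}

Since $e(G)\ge\phi(G)\ge t(n,r)$, only $o(n^2)$ pairs from different classes are non-adjacent.

Call $G$ \emph{bad} if it contains $H$ and $\phi(G)\ge\ex(|V(G)|,H)$. Theorem~\ref{main} says that there are no large bad graphs. The following reduction is standard.

\begin{lemma}\label{mindeg}
If there are arbitrarily large bad graphs, then for every $\varepsilon>0$ there are arbitrarily large bad graphs $G$ with $\delta(G)\ge(1-1/r-\varepsilon)|V(G)|$.
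\end{lemma}

\begin{proof}
Apply Lemma~\ref{stab} to an extremal graph of order $m-1$. Its class $V_1$ contains $f$ vertices with $(1-1/r-o(1))m$ common neighbours. Join a new vertex to these common neighbours. A copy of $H$ through the new vertex would omit one of the $f$ vertices, and that vertex could replace the new one. So the new graph is $H$-free, and
\[
\ex(m,H)\ge\ex(m-1,H)+(1-1/r-o(1))m .
\]

Start with a large bad graph of order $n$. Repeatedly delete a vertex of degree less than $(1-1/r-\varepsilon)m$, where $m$ is the current order. Since $\phi(G-v)\ge\phi(G)-d(v)$, each step with $m\ge n^{1/3}$ raises $\phi(G)-\ex(m,H)$ by at least one. As $\phi(G)\le m^2/2$, the process stops at some $m>n^{1/3}$. If a vertex was deleted, then the final graph has more than $\ex(m,H)$ edges and so contains $H$. In either case the final graph is bad.
\end{proof}

\subsection{Decomposition family of graphs}

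The \emph{decomposition family} of $H$, due to Simonovits, consists of the minimal graphs whose insertion into one class of a large $T(n,r)$ creates a copy of $H$. In each case of Theorem~\ref{main} we work with one graph $M$ whose insertion creates $H$.

\begin{proposition}\label{family}
There is a partition $C_1,\dots,C_r$ of $V(H)$ such that $C_2,\dots,C_r$ are independent and the edges inside $C_1$ form a graph $M$ with $e(M)\le h-2$, as follows.
\begin{itemize}
\item[(a)] $M$ is a star $K_{1,k}$ whose centre $x$ has a neighbour in every $C_i$. Also $k+1\le d_H(x)\le h-1$.
\item[(b)] $M$ is a matching $x_1x_1',\dots,x_sx_s'$. We put $S=\{x_1,\dots,x_s\}$.
\item[(c)] $M=K_{a,b}$. We let $S$ be its class of size $a$.
\end{itemize}
In cases (b) and (c), $S$ is independent, the sets $C_1\setminus S,C_2,\dots,C_r$ properly colour $H-S$, and $e(H-S)\ge2$.
\end{proposition}

\begin{proof}
In case (a), colour $H-x$ with $r$ colours, where $x$ is critical, and add $x$ to the first class. Then $x$ has a neighbour of every colour, and $H-x$ has an edge. In case (b), if $e(H-S)\le1$, then deleting one vertex would make $H$ bipartite, which is impossible for $s\ge2$. The rest is immediate from the definitions.
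\end{proof}

In case (b), the graph $K_{s-1}\vee T(n-s+1,r)$ is $H$-free. Writing $g(n)$ for its size, we have
\begin{equation}\label{lowb}
\ex(n,H)\ge g(n)=t(n,r)+(s-1)n/r+O(1).
\end{equation}
In case (c) we use the construction of Erd\H{o}s and Simonovits \cite{ES}.

\begin{lemma}\label{lowc}
In case (c), if $n_1,\dots,n_r$ are sufficiently large and have sum $n$, then
\[
\ex(n,H)\ge\sum_{i<j}n_in_j+\ex(n_1,K_{a,b})+\sum_{i\ge2}\left\lfloor\frac{(b-1)n_i}{2}\right\rfloor .
\]
\end{lemma}

\begin{proof}
Let $G_1$ be extremal for $K_{a,b}$ on $n_1$ vertices. For $i\ge2$, let $G_i$ have the most edges among graphs of order $n_i$ with girth at least five and maximum degree at most $b-1$.

We check that $e(G_i)=\lfloor(b-1)n_i/2\rfloor$. Otherwise there are vertices $u,u'$, possibly equal, which can receive two more edges in total. Every vertex at distance at least four from $u$ has degree $b-1$, as otherwise we could join it to $u$. So some edge $yy'$ is at distance at least four from both $u$ and $u'$. Replacing it by $uy$ and $u'y'$ gives a larger graph of the same kind, a contradiction.

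Let $L_j=K(a,b,\dots,b)$ have $j$ classes of size $b$ after the first class. Suppose that $L_j\subseteq G_1\vee\dots\vee G_j$ with $j\ge2$. The vertices of $L_j$ in $G_j$ either lie in one class of $L_j$ or induce in $L_j$ a star with at most $b$ vertices. In the first case, discard that class. In the second case, the star meets two classes, and what remains of them is at least as large as the smaller of the two. Use this remainder as one class. In both cases $L_{j-1}\subseteq G_1\vee\dots\vee G_{j-1}$. Since $L_1\not\subseteq G_1$ and $L_r\subseteq H$, the graph $G_1\vee\dots\vee G_r$ is $H$-free.
\end{proof}

\section{Proof of the main theorem}

Suppose that the theorem fails. By Lemma~\ref{mindeg} there is a sequence of bad graphs $G$ of order $n\to\infty$ with $\delta(G)\ge(1-1/r-o(1))n$. All asymptotic notation refers to this sequence. A set is \emph{large} if it has $\Omega(n)$ elements.

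Take the partition $V_1,\dots,V_r$ given by Lemma~\ref{stab}, and call the edges inside its classes \emph{inner}. Every copy of $H$ has an inner edge, so every packing uses $o(n^2)$ edges.

Fix $\beta>0$ sufficiently small in terms of $H$, and put $\eta=\beta/(8h)$. A vertex is a \emph{hub} if it meets more than $\beta n$ inner edges, and is \emph{ordinary} otherwise. Let $X$ be the set of hubs and let $W_i=V_i\setminus X$. Then $|X|=o(n)$, and every hub has more than $\beta n$ neighbours in each $V_i$. By the minimum degree, a vertex of $W_i$ has at most $(\beta+o(1))n$ non-neighbours outside $V_i$. An edge is \emph{free} if it joins two different sets $W_i$.

We begin with three lemmas on packings.

\begin{lemma}\label{dense}
Take any packing and a bounded number of large sets, each contained in some $W_i$. One can choose $f$ vertices from each set, all distinct, so that any two chosen vertices from different sets $W_i$ are joined by an unused edge.
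\end{lemma}

\begin{proof}
Only $o(n^2)$ pairs from different sets $W_i$ are non-adjacent or used. So a random choice succeeds with probability $1-o(1)$.
\end{proof}

A vertex is \emph{tired} if it meets at least $\beta n$ used edges. Any packing has $o(n)$ tired vertices. A packing is \emph{balanced} if, whenever one of its copies contains a vertex that is tired with respect to the earlier copies, that copy has a non-free edge at this vertex.

\begin{lemma}\label{extend}
Let $\cP$ be a balanced packing.
\begin{itemize}
\item[(i)] Every vertex of $W_i$ is joined by unused edges to all but $2f\beta n$ of the ordinary vertices outside $W_i$.
\item[(ii)] Colour $V(H)$ with $1,\dots,r$, and let $A\subseteq V(H)$ contain both ends of every monochromatic edge. Suppose that $H[A]$ is embedded using unused edges. Suppose also that each vertex of $A$ with a neighbour outside $A$ is mapped into $W_i$, where $i$ is its colour. Then the embedding extends to a copy of $H$ whose new edges are free and unused, and whose new vertices are not tired.
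\item[(iii)] If a copy of $H$ has no used edge, then some copy with the same non-free edges can be appended to $\cP$ so that the packing stays balanced.
\end{itemize}
\end{lemma}

\begin{proof}
An ordinary vertex meets at most $(\beta+o(1))n$ non-free edges. So after becoming tired it lies in at most that many further copies. Hence it meets at most $(f+o(1))\beta n$ used edges. Adding its non-neighbours gives (i).

For (ii), embed the remaining vertices one at a time, sending a vertex of colour $i$ into $W_i$. Its embedded neighbours are ordinary and lie outside $W_i$. By (i), at most $2f^2\beta n+o(n)<|W_i|$ vertices are unsuitable.

For (iii), colour the copy according to $V_1,\dots,V_r$. Apply (ii) with $A$ the set of ends of its non-free edges.
\end{proof}

The third lemma is for cases (b) and (c) only. Call a copy of $H$ \emph{thrifty} if it has at least two free edges. Let $\cP$ be a maximal balanced packing of thrifty copies, and let $R$ be the graph of unused edges. By Lemma~\ref{extend}(iii),
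\begin{equation}\label{nothrifty}
\text{$R$ contains no thrifty copy of $H$.}
\end{equation}

Let $U$ be the set of hubs that have at least $\eta n$ neighbours in $R$ in every $W_i$. For each $u\in X\setminus U$, choose an index $i(u)$ such that $u$ has fewer than $\eta n$ neighbours in $R$ in $W_{i(u)}$. Form $G'$ from $R$ in two steps. First put back all used free edges. Then, for each $u\in X\setminus U$, delete all edges from $u$ to $W_{i(u)}\cup X$.

\begin{lemma}\label{reduce}
In cases (b) and (c) the following hold.
\begin{itemize}
\item[(i)] $|U|=O(1)$, and each $R[W_i]$ is $M$-free.
\item[(ii)] $e(G')\ge\ex(n,H)$.
\item[(iii)] If $R$ contains $p\ge0$ edge-disjoint copies of $H$, then
\[
e(G')>\ex(n,H)+|\cP|/4+(h-2)p .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{extend}(ii), a copy of $M$ in $R[W_i]$ would extend to a thrifty copy of $H$ in $R$. So $R[W_i]$ is $M$-free.

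Suppose that $U$ contains $\lceil2f/\eta^r\rceil$ vertices, and fix that many. Choose $y_i\in W_i$ independently at random. On average, at least $2f$ of the fixed vertices are adjacent in $R$ to all of $y_1,\dots,y_r$. Hence some $f$ of them have a large common neighbourhood in $R$ in every $W_i$. Map $S$ into these $f$ vertices and embed $H-S$ by Lemma~\ref{dense}. The resulting copy is thrifty, contrary to \eqref{nothrifty}. This proves (i).

Every $u\in X\setminus U$ is joined to $W_{i(u)}$ by at least $\beta n/2$ used edges. So $|X\setminus U|\le2h|\cP|/(\beta n)$. The second step in forming $G'$ deletes at most $2\eta n$ edges for each such $u$, and hence at most $|\cP|/2$ in total. Each copy in $\cP$ has at most $h-2$ non-free edges, so $e(G)\le e(G')+(h-3/2)|\cP|$. Since $\nu(G)\ge|\cP|+p$, we get
\begin{equation}\label{account}
\ex(n,H)\le\phi(G)\le e(G')-|\cP|/2-(h-1)p .
\end{equation}
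This proves (ii).

If the inequality in (iii) fails, then \eqref{account} gives $|\cP|=p=0$. Then $U=X$ and $G'=G$, so $e(G)\le\ex(n,H)\le\phi(G)$. This forces $\nu(G)=0$, although $G$ is bad.
\end{proof}

In cases (b) and (c), the \emph{type} of an ordinary vertex is the set of its neighbours in $R$ that lie in $U$. We pass to a subsequence along which $U$ can be identified with a fixed set, and the proportion of vertices of each type $\tau$ in $W_i$ tends to a limit $\mu_i(\tau)$. A type is \emph{popular} in $W_i$ if $\mu_i(\tau)>0$.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}.} We obtain a contradiction in each of the three cases.

\medskip
\noindent{\bf Case (a).} Let $x$ and $k$ be as in Proposition~\ref{family}. For a hub $u$, let $D(u)>\beta n$ be the number of inner edges at $u$. Choose a maximal family $\cS$ of edge-disjoint stars $K_{1,k}$, each lying inside some $W_i$. Obtain $G_1$ from $G$ by deleting the edges of these stars and all inner edges at hubs. Every vertex meets at most $k-1$ inner edges of $G_1$, and
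\begin{equation}\label{a1}
e(G)\le e(G_1)+(h-2)|\cS|+\sum_{u\in X}D(u).
\end{equation}

Let $\cQ$ be a maximal balanced packing in $G_1-X$. All free edges belong to $G_1-X$. So by Lemma~\ref{extend}(iii), every copy of $H$ in $G_1-X$ has an edge used by $\cQ$.

\medskip
{\bf Claim 1.} $e(G_1)\le\ex(n,H)+(h-2)|\cQ|$.

\begin{proof}
For each copy $J$ in $\cQ$, let $x_J$ be the image of $x$, and let $Y$ be the set of these images. For each $J$, delete from $G_1$ the edges of $J$ not incident with $x_J$, and also all inner edges at $x_J$. Call the result $G^*$. For each $J$ we deleted at most
\[
(h-d_H(x))+(k-1)\le h-2
\]
edges. So it suffices to show that $G^*$ is $H$-free.

Suppose that $G^*$ contains a copy of $H$. Colour it according to $V_1,\dots,V_r$, and let $A$ be its set of vertices outside $X\cup Y$. No inner edge of $G^*$ meets $X\cup Y$, so $A$ contains both ends of every monochromatic edge. Every used edge that remains in $G^*$ meets $Y$, so the edges inside $A$ are unused. Lemma~\ref{extend}(ii) now gives a copy of $H$ in $G_1-X$ with no used edge, a contradiction.
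\end{proof}

{\bf Claim 2.} There are integers $p_u>D(u)/(h-1)$, for $u\in X$, such that $\nu(G)\ge|\cQ|+|\cS|+\sum_{u\in X}p_u$.

\begin{proof}
Start with $\cQ$, which uses no edge of a star in $\cS$. By Proposition~\ref{family} and Lemma~\ref{extend}(ii), we can extend these stars one at a time to copies of $H$ by unused free edges. The packing stays balanced. No edge at a hub has been used so far.

Now treat the hubs one at a time. Suppose that a hub $u$ is joined by at least $\eta n$ unused edges to every $W_i$. By Lemma~\ref{dense} we can add a copy that maps $x$ to $u$ and $C_i\setminus\{x\}$ into $W_i$ for each $i$. This copy contains no other hub, and it uses at most $d_H(x)-1\le h-2$ edges from $u$ to each $W_i$. Initially $u$ has at least $D(u)-|X|$ neighbours in every $W_i$. So the number $p_u$ of copies that we can add at $u$ satisfies
\[
p_u\ge\frac{D(u)-2\eta n}{h-2}>\frac{D(u)}{h-1},
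\]
because $D(u)>\beta n>2(h-1)\eta n$.
\end{proof}

Inequality \eqref{a1} and the two claims give
\[
\phi(G)\le\ex(n,H)-|\cQ|-|\cS|-\sum_{u\in X}\bigl((h-1)p_u-D(u)\bigr).
\]
Since $\phi(G)\ge\ex(n,H)$, all of $\cQ$, $\cS$ and $X$ are empty. Then $G=G_1-X$ is $H$-free, a contradiction.

\medskip
\noindent{\bf Case (b).} For popular types $\tau_1,\dots,\tau_r$ in $W_1,\dots,W_r$, put
\[
\Delta=s-1+(r-1)|U|-\sum_{i=1}^r|\tau_i| .
\]
We have $|\bigcap_i\tau_i|\le s-1$. Otherwise we could map $S$ into this intersection and embed $H-S$ into the vertices of these types by Lemma~\ref{dense}, contrary to \eqref{nothrifty}. Also $\sum_i|\tau_i|\le(r-1)|U|+|\bigcap_i\tau_i|$. So $\Delta$ is a non-negative integer. If $\Delta=0$, then the intersection has exactly $s-1$ vertices, and every other vertex of $U$ is missing from exactly one $\tau_i$.

Choose the types $\tau_i$ independently with distributions $\mu_i$. By Lemma~\ref{reduce}(i), $R[W_i]$ has a vertex cover of size at most $2s$, and hence at most $2s\beta n$ edges. The graph $G'-U$ becomes $r$-partite when these edges are removed. Therefore
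\[
e(G')\le t(n-|U|,r)+2rs\beta n+\frac nr\sum_{i=1}^r\mathbb E|\tau_i|+o(n).
\]
Here $t(n-|U|,r)=t(n,r)-(r-1)|U|n/r+O(1)$. Comparing with \eqref{lowb} and Lemma~\ref{reduce}(ii), we obtain
\begin{equation}\label{tight}
\mathbb P(\Delta\ne0)\le\mathbb E\Delta\le\varepsilon:=2r^2s\beta .
\end{equation}

{\bf Claim 3.} There are types $\tau_1,\dots,\tau_r$ with $\Delta=0$ and $\mu_i(\tau_i)\ge1-2\varepsilon$ for all $i$.

\begin{proof}
Suppose that two tuples of popular types have $\Delta=0$ and differ in exactly one coordinate, say $(\tau_1,\tau_2,\dots,\tau_r)$ and $(\tau_1',\tau_2,\dots,\tau_r)$. Then $|\tau_1|=|\tau_1'|$, so there is $u\in\tau_1'\setminus\tau_1$. This vertex lies in all of $\tau_2,\dots,\tau_r$. Map $x_1,\dots,x_{s-1}$ to $\bigcap_i\tau_i$ and map $x_s$ to $u$. By Lemma~\ref{dense} we can map $x_s'$ to a vertex of type $\tau_1'$ in $W_1$, and the remaining vertices of each $C_i$ to vertices of type $\tau_i$ in $W_i$. This gives a thrifty copy in $R$, a contradiction.

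By \eqref{tight}, it follows that two independent samples from $\mu_i$ agree with probability at least $1-2\varepsilon$. So some type $\tau_i$ has $\mu_i(\tau_i)\ge1-2\varepsilon$. The tuple of these types has probability at least $1-2r\varepsilon>\varepsilon$, so it has $\Delta=0$.
\end{proof}

Fix these types and let $Z=\bigcap_i\tau_i$. Partition $V(G)\setminus Z$ into classes $V_i'\supseteq W_i$ as follows. Put $u\in X\setminus U$ into $V'_{i(u)}$, and put $u\in U\setminus Z$ into the class $V_i'$ with $u\notin\tau_i$.

Let $yy'$ be an edge of $G'$ inside a class, say $V_1'$. It is an edge of $R$ with both ends in $W_1\cup U$. By Claim 3 and Lemma~\ref{extend}(i), the set $Z\cup\{y,y'\}$ has a large common neighbourhood in $R$ in every $W_j$ with $j\ge2$. The set $Z$ also has one in $W_1$. So Lemma~\ref{dense} gives a copy of $H$ in $R$ that maps $x_1,\dots,x_{s-1}$ to $Z$, maps $x_s,x_s'$ to $y,y'$, and maps all other vertices to ordinary vertices. If $y'$ were ordinary, this copy would be thrifty. By symmetry, both $y$ and $y'$ lie in $U$.

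Hence the number $p$ of edges of $G'$ inside the classes is bounded. We can choose the $p$ corresponding copies with disjoint sets of ordinary vertices. They are then edge-disjoint, because $yy'$ is the only edge between hubs in its copy. But $|Z|=s-1$, so
\[
e(G')\le g(n)+p\le\ex(n,H)+(h-2)p,
\]
contrary to Lemma~\ref{reduce}(iii).

\medskip
\noindent{\bf Case (c).} By Lemmas~\ref{lowc} and \ref{reduce}(ii), we have $e(G')\ge t(n,r)+\ex(\lfloor n/r\rfloor,K_{a,b})$. Only $O(n)$ edges meet $U$. So one of the graphs $R[W_i]$, say $R[W_1]$, has at least $cn^{2-1/a}$ edges, where $c>0$ depends only on $H$.

This graph is $K_{a,b}$-free. By Theorem~\ref{kst}, there is $\theta>0$, depending only on $H$, such that any $\theta n$ vertices meet at most half of its edges. Since $\ex(n,K_{a-1,f})=o(n^{2-1/a})$, it follows that
\begin{equation}\label{robust}
\text{$R[W_1]$ contains $K_{a-1,f}$ after the deletion of any $\theta n$ vertices.}
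\end{equation}
As $\theta$ does not depend on $\beta$, we may assume that $4rf^2\beta\le\theta$.

\medskip
{\bf Claim 4.} For $j\ge2$, the graph $R[W_j]$ has maximum degree at most $b-1$. Every $u\in U$ has more than $\theta n/2$ non-neighbours in $R$ in $W_1$.

\begin{proof}
Suppose that $R[W_j]$ contains a star with centre $u$ and $b$ leaves. By Lemma~\ref{extend}(i) and \eqref{robust}, the common neighbourhood in $R$ of this star contains a copy of $K_{a-1,a_2}$ inside $W_1$. Adding $u$ to its class of size $a-1$, and taking the leaves as a new class, we get $K(a,b,a_2)$. Lemma~\ref{extend}(ii) extends this to a thrifty copy of $H$ in $R$, a contradiction.

Suppose next that $u\in U$ has at most $\theta n/2$ non-neighbours in $R$ in $W_1$. By Lemma~\ref{dense}, its neighbourhood in $R$ contains a complete $(r-1)$-partite graph with $f$ vertices in each of $W_2,\dots,W_r$. These vertices and $u$ are all adjacent in $R$ to all but $\theta n$ vertices of $W_1$. By \eqref{robust}, their common neighbourhood contains $K_{a-1,b}$ inside $W_1$. Again we obtain a thrifty copy in $R$, with $u$ in the class of size $a$.
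\end{proof}

Let $A=W_1\cup U$ and $W=W_2\cup\dots\cup W_r$. Let $z$ be the number of pairs between $A$ and $W$ that are non-adjacent in $G'$. Note that $G'[A]=R[A]$.

\medskip
{\bf Claim 5.} For some $p\ge0$, the graph $R$ contains $p$ edge-disjoint copies of $H$ and
\[
e(R[A])\le\ex(|A|,K_{a,b})+z+|\cP|/4+abp .
\]

\begin{proof}
For each $j\ge2$, independently, choose a uniformly random vertex of $W_j$. Then choose $f$ vertices independently and uniformly among the vertices of $W_j$ of the same type. Let $B$ consist of the $(r-1)f$ vertices chosen in these second steps. Each of them is uniformly distributed on its set $W_j$. With probability $1-o(1)$ they are distinct, their types are popular, and any two from different sets $W_j$ are adjacent in $R$. We condition on this event.

Let $Z$ be the set of vertices of $A$ that are adjacent in $R$ to all of $B$. For $u\in A$, let $z(u)$ be its number of non-neighbours in $R$ in $W$.

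If $u\in U$, then its adjacency to $B\cap W_j$ depends only on the chosen type. Hence $\mathbb P(u\notin Z)\le(r+o(1))z(u)/n$. By Claim 4, its degree in $R[A]$ is at most $(1/r-\theta/3)n$. If $u\in W_1$, then $\mathbb P(u\notin Z)\le(rf+o(1))z(u)/n$, and its degree in $R[A]$ is at most $2\beta n$. So the expected number of edges of $R[A]$ with an end outside $Z$ is at most
\[
\sum_{u\in U}z(u)+3rf\beta\sum_{u\in W_1}z(u)\le z+3rf\beta h|\cP|\le z+|\cP|/4 .
\]
Here we used that, between $A$ and $W$, the graphs $R$ and $G'$ differ only in used free edges, of which there are at most $h|\cP|$. Fix an outcome in which the number of such edges is at most this bound.

A copy of $K_{a,b}$ in $R[Z]$ extends to a copy of $H$ by vertices of $B$. The extension is thrifty if the copy of $K_{a,b}$ has an ordinary vertex. So every copy of $K_{a,b}$ in $R[Z]$ lies inside $U$. Take a maximal edge-disjoint family of them, and let $p=O(1)$ be its size. Then $e(R[Z])\le\ex(|A|,K_{a,b})+abp$.

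The types chosen above are popular and contain $Z\cap U$. So Lemma~\ref{dense} extends the $p$ copies of $K_{a,b}$ to copies of $H$ in $R$, using disjoint sets of ordinary vertices. These copies are edge-disjoint.
\end{proof}

Partition $V(G)$ into classes containing $A,W_2,\dots,W_r$ respectively, putting each $u\in X\setminus U$ into the class with index $i(u)$. Let $n_1,\dots,n_r$ be the class sizes. No vertex of $X\setminus U$ has a neighbour in $G'$ in its own class. By Claims 4 and 5 and Lemma~\ref{lowc},
\begin{align*}
e(G')&\le\sum_{i<j}n_in_j-z+e(R[A])+\sum_{j\ge2}\left\lfloor\frac{(b-1)n_j}{2}\right\rfloor\\
&\le\ex(n,H)+|\cP|/4+abp .
\end{align*}
Since $ab\le h-2$, this contradicts Lemma~\ref{reduce}(iii). The theorem follows. \qed

\section{Conclusion}

Theorem~\ref{main} settles Conjecture~\ref{conj} whenever $\ex(n,H)-t(n,r)$ is sublinear, and for families in which this difference is linear or superlinear. It makes no claim about other graphs. The obstacle is a copy of $H$ in which every vertex meets an inner edge, since such a copy cannot be rerouted. In case (a), the critical vertex can be made typical by deleting fewer edges than it carries in the copy. In cases (b) and (c), the structure forced by the decomposition family lets us count edges directly. We have no substitute for these arguments in general.

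In case (c), the lower bound on $\ex(n,K_{a,b})$ is used only to obtain \eqref{robust}. It is widely expected to hold for all $b\ge a$, and then Theorem~\ref{main} would cover every non-complete complete multipartite graph that is not bipartite.

\medskip
\noindent{\bf Question.} Can this be proved without knowing the order of $\ex(n,K_{a,b})$? Does Conjecture~\ref{conj} hold for all powers of paths, and for the icosahedron?

\end{document}
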